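\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Kronecker theorem in the quantum plane]{A Kronecker theorem in the quantum plane and the growth of the colored Jones polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper proves that a $q$-holonomic sequence of Laurent polynomials over ${\mathbb Z}$ has polynomially bounded coefficients if and only if it is annihilated by a product of binomials in the quantum plane. Every other such sequence grows faster than any polynomial, even in the mean over the unit circle. It follows that the recursive relations of a knot decide which case holds for its colored Jones polynomials, for every simple Lie algebra other than $G_2$.
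\end{abstract}

\section{Introduction}

The noncommutative A-ideal of a knot is a left ideal in the quantum plane whose elements give recursive relations for the colored Jones polynomials \cite{FGL}, \cite{Ge}. Such relations exist for every knot \cite{GL1}. Gelca and Sain \cite{GS} computed the ideal of the figure-eight knot, found it far more complicated than those of torus knots, and conjectured that the ideal always determines the colored Kauffman brackets.

The purpose of this paper is to find out what recursive relations say about the size of the polynomials that satisfy them. The answer applies to any sequence in ${\mathbb Z}[q^{\pm1}]$ annihilated by a nonzero element of the quantum plane. Its coefficients are polynomially bounded precisely when it is annihilated by a product of binomials $1-q^cm^bl^a$, as happens for torus knots. Three comments put this result in context.

First, it is a noncommutative form of Kronecker's theorem, by which a linear recurrent sequence of integers of polynomial growth is annihilated by a product of operators $1-l^a$. Commutative versions in several variables are due to Boyd \cite{B}, to Kari and Szabados \cite{KS}, and to Bell, Nguyen and Zannier \cite{BNZ}. Their methods rely on commutativity or on differential equations. For $q$-holonomic sequences, the general results on size that we know are the upper bounds of \cite{GL2} and the theorem on degrees of \cite{G2}.

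Second, the theorem produces lower bounds without a formula for the sequence. Published lower bounds for quantum invariants mostly come from the asymptotic analysis of explicit sums; see \cite{BD}, \cite{AB} for their size at general roots of unity, and \cite{M} for means over the circle. Here cancellations are never estimated. We pass from the sequence to its stable limit at $q=0$, in the spirit of \cite{GL3}, \cite{GV}. The limit solves the same relations in other coordinates, so the operation can be repeated. Each repetition lowers the exponent of growth by a fixed amount, and Jensen's formula forces the process to stop.

Finally, we obtain a criterion valid for all knots and all simple Lie algebras except $G_2$. In particular, if the Alexander polynomial has a root that is not a root of unity, the invariants grow faster than any polynomial along every ray of colors, and this is visible at roots of unity of every large order.

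We do not settle the conjecture of Gelca and Sain. Nor do we obtain exponential growth, which is what the volume conjecture \cite{MM} would suggest.

The paper is organized as follows. Section 2 contains definitions and an algebraic reduction. In Section 3 we expand a solution at $q=0$, with a uniform error term. Section 4 constructs an interpolation operator of small norm on the unit circle. In Section 5 this operator is used to compare a solution with its limit. The main theorem is proved in Section 6, and Section 7 applies it to knots.

\section{Some facts about recursive relations}

Let ${\mathcal D}$ be the algebra over ${\mathbb Q}(q)$ generated by $l^{\pm1}$ and $m^{\pm1}$ with $lm=qml$. It acts on germs at infinity of sequences by
\[
(lf)_n=f_{n+1},\qquad (mf)_n=q^nf_n .
\]
A sequence is {\em $q$-holonomic} if its annihilator is nonzero. Two known facts will be used. A $q$-holonomic sequence of Laurent polynomials involves only powers $q^k$ with $k=O(n^2)$ \cite{GL2}. The quotient of ${\mathcal D}$ by a nonzero left ideal has finite length, because ${\mathcal D}$ is a Noetherian domain of Krull dimension one \cite{MP}.

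The elements $q^cm^bl^a$, with $a,b,c\in{\mathbb Z}$, are the {\em monomials}; they form a group. A {\em binomial} is an element
\[
1-q^cm^bl^a,\qquad a\geq0,\quad (a,b)\neq(0,0).
\]
For example, $f_n=\sum_{k=0}^nq^{k^2}$ is annihilated by $(1-q^{-3}m^{-2}l)(1-l)$. Since $1-q^{-k}m$ kills the term of index $k$, it makes no difference whether a product of binomials annihilates a sequence or only its germ.

\begin{lemma}\label{easy}
If a sequence in ${\mathbb Z}[q^{\pm1}]$ is annihilated by a product of binomials, its coefficients are bounded by a polynomial in $n$.
\end{lemma}

\begin{proof}
By induction it suffices to bound $f$ when $g=(1-q^cm^bl^a)f$ has polynomially bounded coefficients. If $a>0$, use $f_{n+a}=q^{-c-bn}(f_n-g_n)$. If $a=0$, then for large $n$ each coefficient of $f_n=g_n/(1-q^{c+bn})$ is, up to sign, a sum of distinct coefficients of $g_n$, and there are $O(n^2)$ of these.
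\end{proof}

Call a simple ${\mathcal D}$-module {\em binomial} if some binomial kills a nonzero element of it. If the generator of a cyclic module is killed by a product of binomials, then all simple quotients of that module are binomial.

\begin{lemma}\label{reduce}
Let $f$ be a $q$-holonomic germ that is not annihilated by a product of binomials. Then there is a nonzero $f'\in{\mathcal D}f$ such that ${\mathcal D}f'$ has no binomial simple quotient.
\end{lemma}

\begin{proof}
Suppose that $1-g$ kills a nonzero element of a simple module. Monomials conjugate $g$ to elements $q^kg$, so the vectors killed by products of the commuting binomials $1-q^kg$ form a submodule, which is the whole module. If all composition factors of ${\mathcal D}f$ were binomial, we could therefore descend a composition series and annihilate $f$.

So we can choose a submodule that is minimal among those having a composition factor that is not binomial. Its proper submodules have only binomial factors. Hence their sum is its unique maximal submodule, and the quotient is not binomial. Take any $f'$ outside this maximal submodule.
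\end{proof}

\section{The expansion of a solution at $q=0$}

Fix a nonzero left ideal ${\mathfrak a}\subset{\mathcal D}$. We work in the field ${\mathbb C}((q^{1/p}))$, enlarging $p$ when necessary, with the valuation $v$ normalized by $v(q)=1$. We write $F_j=O(q^{\kappa j})$ if $v(F_j)-\kappa j$ is bounded below. A {\em cyclotomic constant} is a root of unity times a rational power of $q$. The letters $C$ and $c$ stand for positive constants that may change from line to line.

A {\em frame} consists of a cyclotomic constant $\rho$ and two monomials $L,M$ that satisfy $LM=qML$ and, together with $q$, generate the group of monomials. A frame makes ${\mathcal D}$ act on sequences by
\[
(LF)_j=F_{j+1},\qquad (MF)_j=\rho q^jF_j .
\]
A {\em solution} in this frame is a sequence $(F_j)_{j\geq0}$ in ${\mathbb C}((q^{1/p}))$ whose germ is annihilated by ${\mathfrak a}$. The results of this section are a quantitative form of the analysis in \cite{G2}.

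Consider an operator $P=\sum_{i=0}^dp_i(j)L^i$ with $p_0p_d\neq0$, where each $p_i(j)$ is a finite linear combination of sequences $q^{kj}$, $k\in{\mathbb Q}$. For large $j$ we have $v(p_i(j))=k_ij+c_i$, with $k_i=\infty$ if $p_i=0$. The {\em slopes} of $P$ are the finitely many rational numbers $s$ for which $\min_i(k_i+is)$ is attained at least twice.

\begin{lemma}\label{min}
For every $B$ there is $C$ with the following property. Let $\psi$ be a real function whose derivative is $B$-Lipschitz. Let $j\geq C$ satisfy $|\psi'(j)-sj|\geq C$ for all slopes $s$, and let $i_0$ minimize $k_ij+i\psi'(j)$. If $E_j\neq0$ and the minimum of $v(E)-\psi$ on $[j-d,j+d]$ is attained at $j$, then
\[
v\big((PE)_{j-i_0}\big)=v\big(p_{i_0}(j-i_0)\big)+v(E_j).
\]
\end{lemma}

\begin{proof}
The $i$th term of $(PE)_{j-i_0}$ has valuation at least
\[
k_ij+(i-i_0)\psi'(j)+v(E_j)-O(1),
\]
where the error depends only on $P$ and $B$. For $i\neq i_0$, the number $k_ij+i\psi'(j)$ exceeds its minimum by at least $\min(C,c_0j)$, for some $c_0>0$ depending only on $P$. So for $C$ large the term $i_0$ has strictly smaller valuation than the others.
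\end{proof}

From now on $F$ is a solution that is not eventually zero, and $P$ is an operator of the above form, coming from ${\mathfrak a}$, that annihilates it.

\begin{lemma}\label{slope}
There is a slope $s$ such that $F'_j=q^{-sj^2/2}F_j$ is $O(q^{\kappa j})$ for some real $\kappa$, but not for all.
\end{lemma}

\begin{proof}
Let $s_1<\dots<s_r$ be the slopes. Say that $F$ {\em beats} $s$ if $(v(F_j)-sj^2/2)/j\to\infty$. Running the recursion forward gives $v(F_j)\geq-Cj^2$, so $F$ beats some $s_0<s_1$. Running it backward gives $\min_{0\leq i<d}v(F_{j+i})\leq Cj^2$. Hence there is $s_{r+1}>s_r$ for which $v(F_j)\geq s_{r+1}j^2/2-O(j)$ is false. It suffices to show that if $F$ beats $s_i$, then $v(F_j)\geq s_{i+1}j^2/2-O(j)$.

For large $T$ define $\psi_T$ by $\psi_T(j_1)=0$ and
\[
\psi_T'(j)=\min(s_{i+1}j-C,\ s_ij+T).
\]
Here $C$ and $j_1$ are independent of $T$, and so large that the conditions on $\psi_T$ in Lemma \ref{min} hold for all $j\geq j_1$. Since $F$ beats $s_i$, the function $v(F)-\psi_T$ attains its minimum on $[j_1,\infty)$. By Lemma \ref{min} and $PF=0$, this happens in $[j_1,j_1+d)$. The minimum is thus independent of $T$. Let $T\to\infty$.
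\end{proof}

Let $\alpha$ be the denominator of $s$. After multiplication by a power of $q^j$, the recursion for $F'$ takes the form
\begin{equation}\label{twisted}
P'=b(L)+\sum_{k>0}q^{kj}b_k(L),
\end{equation}
a finite sum over $k\in\frac1\alpha{\mathbb Z}$, where $b$ and $b_k$ are polynomials of degree at most $d$ with coefficients independent of $j$. Zero is a slope of $P'$.

\begin{prop}\label{expansion}
There are polynomials $H_\omega(j)$ of degree at most $d$, not all zero, indexed by the elements $\omega=\beta q^{k/\alpha}$ with $\beta$ a nonzero root of $b$ and $k\in{\mathbb Z}_{\geq0}$, such that
\begin{equation}\label{error}
v\Big(F'_j-\sum_{v(\omega)\leq\kappa+1}H_\omega(j)\omega^j\Big)\geq\kappa j-C\kappa^2
\qquad(\kappa\geq C,\ j\geq C\kappa).
\end{equation}
The formal sum $q^{sj^2/2}\sum_\omega H_\omega(j)\omega^j$ is annihilated by ${\mathfrak a}$.
\end{prop}

\begin{proof}
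If $(L-\omega)Y=O(q^{\kappa j})$, then $Y_j=y\omega^j+O(q^{\kappa j})$ for some constant $y$. To see this, sum backward from infinity when $v(\omega)<\kappa$, and forward otherwise. Now suppose that $F'$ is an exponential polynomial up to $O(q^{\kappa j})$. By (\ref{twisted}), $b(L)F'$ is one up to $O(q^{(\kappa+1/\alpha)j})$, and hence so is $F'$. Starting from Lemma \ref{slope}, we obtain an asymptotic expansion $\sum H_\omega(j)\omega^j$ to all orders. Along a progression $\beta q^{k/\alpha}$ the degree rises only at roots of $b$, by at most their multiplicity, so it never exceeds $d$.

A nonzero exponential polynomial whose bases have valuation less than $\kappa$ is not $O(q^{\kappa j})$, as one sees by isolating a single base. So the expansion is unique, and it satisfies every relation that $F'$ satisfies. It is nonzero by Lemma \ref{slope}.

The coefficients obey
\[
b(\omega L)H_\omega=-\sum_{k>0}b_k(\omega q^{-k}L)H_{\omega q^{-k}}.
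\]
For $v(\omega)$ large, $b(\omega L)$ is invertible on polynomials of degree at most $d$, and solving for $H_\omega$ lowers valuations by $O(v(\omega))$. Hence the coefficients of $H_\omega$ have valuation at least $-C(1+v(\omega)^2)$.

Let $E_j$ be the difference in (\ref{error}). Then $P'E$ is an exponential polynomial whose bases have valuation greater than $\kappa$, so
\[
v((P'E)_j)\geq\kappa j-C\kappa^2.
\]
Also $v(E_j)-\kappa j\to\infty$. Apply Lemma \ref{min} to $P'$ and $\psi(j)=\kappa j$ on the range $j\geq C\kappa$. There $i_0$ is the lowest exponent occurring in $b$, so $k_{i_0}=0$. If the minimum of $v(E_j)-\kappa j$ is attained at least $d$ steps from the start of the range, the lemma shows that it is at least $-C\kappa^2$. At the first $d$ places the same bound follows from $v(F'_j)\geq-Cj$ and the estimate for $H_\omega$.
\end{proof}

We call $\omega$ a {\em node} of $F$ if $H_\omega\neq0$.

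\section{An interpolation operator on the unit circle}

All integrals are taken over the unit circle with respect to the invariant probability measure. Fix integers $D,C_0\geq1$ and $\mu\geq0$, and a number $\gamma\in(0,\frac12)$. For a large integer $R$ put
\[
K=\lfloor R^{1-\gamma}\rfloor,\qquad N=C_0K,\qquad \delta=R^{-1+\gamma/2}.
\]
Define
\begin{equation}\label{Lambda}
\Lambda(z)=(z-1)^\mu(1+z+\dots+z^{D-1})^{\mu+1}\prod_{0<|i|\leq N}\left(\frac{z^D-\sigma^i}{1-\sigma^i}\right)^{\mu+1}.
\end{equation}
For $|\sigma|=1$ this polynomial can be very large away from $z=1$. We damp it with a classical product of averaging kernels.

\begin{lemma}\label{kernel}
There is a polynomial $W$ with rational coefficients, of degree at most $R/4$, such that $W(1)=1$ and
\[
|W(z)|\leq C\exp(-cR|z-1|/\log R)\qquad\mbox{for }|z|=1.
\]
\end{lemma}

\begin{proof}
Let $A_u(z)=(1+z+\dots+z^{u-1})/u$, so that $|A_u(z)|\leq\min(1,2/(u|z-1|))$. Take the product of the $A_u^{n_u}$ over the powers of two $u\geq2$, with $n_u=\lfloor R/(8u\log R)\rfloor$. If $|z-1|=O(\log R/R)$, use $|W|\leq1$. Otherwise choose $u$ with $4\leq u|z-1|<8$, which gives $|W(z)|\leq2^{-n_u}$.
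\end{proof}

\begin{lemma}\label{small}
Write $d_i=|1-\sigma^i|$. There is a function $\phi\geq0$ on the unit circle, with $\int\phi\to0$ as $R\to\infty$, such that
\[
\sum_{0<|i|\leq N}\log(1+r/d_i)\leq\phi(\sigma)+Cr\delta^{-1}\log R\qquad(0\leq r\leq2D).
\]
Moreover, either $\phi(\sigma)\geq\log R$, or $d_i\geq\delta$ for all $0<i\leq2N$.
\end{lemma}

\begin{proof}
If $d_i\geq\delta$ for $0<i\leq2N$, then the points $\sigma^i$, $|i|\leq N$, are $\delta$-separated. Thus $\sum1/d_i\leq C\delta^{-1}\log R$, and we set $\phi(\sigma)=0$.

Otherwise let $\ell\leq2N$ be least with $d_\ell<\delta$. Then $\sigma=e^{2\pi\sqrt{-1}\theta}$ with $|\ell\theta-h|<\delta/4$ for an integer $h$, which is prime to $\ell$ by minimality. Since $N\delta\to0$, any $\ell$ consecutive powers of $\sigma$ are $2/\ell$-separated.

Divide $[-N,N]$ into $O(N/\ell)$ blocks of at most $\ell$ consecutive integers. In each block, the power closest to $1$ contributes at most $C\log R+\log^+(\delta/d_i)$ to the sum, and the others contribute at most $Cr\ell\log R$ together. As $N\leq\delta^{-1}$, we may take
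\[
\phi(\sigma)=C\frac N\ell\log R+\sum_{0<|i|\leq N}\log^+\frac\delta{d_i},
\]
with $C\geq2$. The set where $d_\ell<\delta$ has measure $O(\delta)$, and $\int\log^+(\delta/d_i)=O(\delta)$. Therefore $\int\phi=O(N\delta\log^2R)$, which tends to zero.
\end{proof}

Write $\Pi=W\Lambda=\sum_i\Pi_iz^i$. For large $R$ its degree is at most $R/2$. The next estimate is of large sieve type.

\begin{prop}\label{sieve}
Let $\sigma$ lie on the unit circle and not be a root of unity. Let $\omega_0,\dots,\omega_K$ be points of the unit circle such that, for $k\neq k'$, $(\omega_k/\omega_{k'})^D=\sigma^i$ for some $i$ with $0<|i|\leq N$. Then for all complex numbers $y_i$,
\[
\sum_{k=0}^K\Big|\sum_i\Pi_i\,\omega_k^{-i}y_i\Big|^2\leq C\,\frac{\log R}{R}\,e^{C\phi(\sigma)}\sum_i|y_i|^2 .
\]
\end{prop}

\begin{proof}
We have $|z^D-\sigma^i|/d_i\leq1+D|z-1|/d_i$, and $\delta^{-1}\log R=o(R/\log R)$. The two lemmas therefore give
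\[
|\Pi(z)|\leq Ce^{C\phi(\sigma)}e^{-R'|z-1|},\qquad R'=cR/\log R.
\]
Hence $\int|\Pi|\leq Ce^{C\phi}/R'$. Also $\sum_k|\Pi(z/\omega_k)|\leq Ce^{C\phi}$ for every $z$ on the circle. Indeed, either $K\leq e^{\phi}$, or the $\omega_k$ are $\delta/D$-separated, and $R'\delta\geq1$.

Put $Y(z)=\sum_iy_iz^{-i}$. The inner sum in the statement equals $\int\Pi(z/\omega_k)Y(z)$. By the Cauchy--Schwarz inequality, the square of its modulus is at most $(\int|\Pi|)\int|\Pi(z/\omega_k)||Y(z)|^2$. Add over $k$ and apply Parseval's identity.
\end{proof}

\section{The limit of a solution}

The limit of a sequence of polynomials is a sequence of power series, which have no values on the unit circle. So we measure growth through approximations.

Let $F$ be a solution whose coefficients lie in the ring of integers of a cyclotomic field. We say that $F$ {\em has growth $(a,A)$} if the following holds for some $p$ and infinitely many $R$. For each Galois conjugate $F^*$ of $F$ there are rational functions $\tilde F_0,\dots,\tilde F_R$ of $\tau=q^{1/p}$, with poles only at $0$, $\infty$ and roots of unity, such that
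\begin{equation}\label{growth}
v(\tilde F_j-F^*_j)\geq R^2\log R,\qquad
\int\log\|\tilde F\|\leq a\log R,\qquad
\int\log^+\|\tilde F\|\leq A\log R .
\end{equation}
Here $\|\tilde F\|^2=\sum_j|\tilde F_j(\tau)|^2$. Replacing $p$ by a multiple does not change the integrals.

\begin{lemma}\label{jensen}
If a nonzero solution has growth $(a,A)$, then $a\geq0$.
\end{lemma}

\begin{proof}
Choose $j$ with $F_j\neq0$, and let $e$ be its lowest coefficient. For large $R$, the function $\tilde F_j$ has the same lowest coefficient, and it has no poles in the punctured open disc. Jensen's formula gives $a\log R\geq\int\log|\tilde F_j|\geq\log|e|$.
\end{proof}

The next lemma is where integrality is needed.

\begin{lemma}\label{nodes}
If $F$ has growth $(a,A)$ and is not eventually zero, then all its nodes are cyclotomic constants.
\end{lemma}

\begin{proof}
Suppose not, and let $\nu$ be the least valuation of a node that is not a cyclotomic constant. The finitely many nodes of smaller valuation are removed by a product $U$ of operators $L^D-q^{Dr}$ with $r<\nu$. Then $E=UF'$ satisfies, for some $\epsilon>0$,
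\[
E_j=q^{\nu j}\sum_uH'_u(j)u^j+O(q^{(\nu+\epsilon)j}).
\]
Here $uq^\nu$ runs over the nodes of valuation $\nu$, and each $H'_u$ is a nonzero polynomial. Let $e_k(j)$ be the coefficient of $q^{\nu j+k}$ in $E_j$. For fixed $k$ and large $j$ it is an exponential polynomial in $j$ whose bases are among the constant terms $u(0)$. Its values are integers of a fixed number field.

Take $R$ as in (\ref{growth}), and form $\tilde E_j$ from $\tilde F$ in the same way as $E_j$ from $F$. For $j\leq R-C$, the function $q^{C-\nu j}\tilde E_j$ is holomorphic in $|\tau|<1$, and the mean of its $\log^+$ on the circle is at most $A\log R+C$. By the Poisson inequality it is $O(R^{3A})$ on $|\tau|=\frac12$. So
\[
|e_k(j)|\leq C_kR^{3A}\qquad(j\leq R-C)
\]
for infinitely many $R$, and the same holds for all conjugates.

The bases occurring in $e_k$ are algebraic integers by Fatou's lemma, and all their conjugates have modulus at most one. By Kronecker's theorem they are roots of unity. Their polynomial coefficients have degree at most $3A$, a bound that does not depend on $k$.

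Let $D'$ be a common order of those $u(0)$ that are roots of unity. Then $(L^{D'}-1)^{\lfloor3A\rfloor+1}$ annihilates every $e_k$, and hence $\sum_uH'_u(j)u^j$. Thus $u^{D'}=1$ for every $u$, a contradiction.
\end{proof}

\begin{prop}\label{limit}
Let $F$ be a solution that is not eventually zero and has growth $(a,A)$. Then there is a nonzero solution $G$, in some frame, that has growth $(a-\frac14,2A+1)$. When extended by zero to negative indices, $G$ satisfies the relations of ${\mathfrak a}$ at all integers.
\end{prop}

\begin{proof}
(1) We first construct $G$. Let $\mu$ be the largest degree of the polynomials $H_\omega$. Choose a node $\omega_0$ at which this degree is attained, and such that it is not attained at any $\omega_0q^{-k/\alpha}$ with $k>0$. Put $\omega_k=\omega_0q^{k/\alpha}$, and let $g_k$ be the coefficient of $j^\mu$ in $H_{\omega_k}$. With $\theta_j=q^{sj^2/2}$ we have
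\begin{equation}\label{action}
M^nL^i(\theta_j\omega^j)=\rho^nq^{si^2/2}\omega^i\cdot\theta_j(\omega q^{n+si})^j .
\end{equation}
Shifts preserve the leading coefficient of a polynomial. So Proposition \ref{expansion} implies that the formal sum $\sum_{k\geq0}g_k\theta_j\omega_k^j$ is annihilated by ${\mathfrak a}$.

Let $\lambda=M^{-s\alpha}L^\alpha$, and choose $x=M^nL^i$ with $n+si=1/\alpha$. These monomials generate the group of monomials together with $q$, and $\lambda x=qx\lambda$. By (\ref{action}) and Lemma \ref{nodes},
\[
x^k(\theta_j\omega_0^j)=\varepsilon_k\theta_j\omega_k^j,
\]
where $\varepsilon_k$ is a cyclotomic constant of valuation $O(k^2)$. On this vector $\lambda$ acts by $\rho'q^k$, for a cyclotomic constant $\rho'$. Hence $g_k/\varepsilon_k$ is a solution, valid at all integers, in the frame formed by $x^{-1}$, $\lambda$ and $\rho'$.

The nodes lie in finitely many progressions of ratio $q^{1/\alpha}$. We can therefore choose $p$ and $D$ so that every node is a $D$th root of unity times a power of $\tau=q^{1/p}$. Define
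\[
G_k=\mu!\,D^{\mu+1}g_k/\varepsilon_k .
\]

(2) Next we recover $G$ from finitely many terms of $F$. By Lemma \ref{jensen}, $a\geq0$. Choose $\gamma\in(0,\frac12)$ with
\[
\frac{a-1/2}{1-\gamma}<a-\frac14 ,
\]
and use the notation of Section 4 with $\sigma=\tau^D$.

For $k\leq K$ put $\kappa=v(\omega_k)+K$. If $C_0$ is large enough, every node with $v(\omega)\leq\kappa+1$ satisfies $(\omega/\omega_k)^D=\sigma^i$ with $|i|\leq N$. By (\ref{Lambda}), the operator $\Pi(L)$ annihilates $H_\omega(j)(\omega/\omega_k)^j$ for each such node $\omega\neq\omega_k$. It sends $H_{\omega_k}(j)$ to $\mu!\,D^{\mu+1}g_k$.

The coefficients of $\Lambda$ lie in ${\mathbb Z}[[\sigma]]$, so those of $\Pi$ have nonnegative valuation. Now (\ref{error}) gives
\begin{equation}\label{extract}
v\Big(\sum_i\Pi_i\,\omega_k^{-j-i}F'_{j+i}-\varepsilon_kG_k\Big)\geq Kj-CK^2\qquad(j\geq CK).
\end{equation}
The same holds with $\Lambda$ in place of $\Pi$. Letting $j\to\infty$ in that version shows that the coefficients of $G$ are integers of a fixed cyclotomic field.

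(3) It remains to estimate the growth. Take $R$ and $\tilde F$ as in (\ref{growth}), with $F^*=F$. Put $j=\lceil R/4\rceil$, and define, for $0\leq k\leq K$,
\[
\tilde G_k=\varepsilon_k^{-1}\sum_i\Pi_i\,\omega_k^{-j-i}\theta_{j+i}^{-1}\tilde F_{j+i}.
\]
These are rational functions with poles only at $0$, $\infty$ and roots of unity. By (\ref{growth}) and (\ref{extract}), for large $R$,
\[
v(\tilde G_k-G_k)\geq\min\big(KR/4-CK^2,\ R^2\log R-CR^2\big)\geq K^2\log K .
\]

On the circle $|\tau|=1$, the factors $\varepsilon_k$, $\omega_k$ and $\theta_{j+i}$ have modulus one. Proposition \ref{sieve} thus yields, almost everywhere,
\[
\log\|\tilde G\|\leq\log\|\tilde F\|-\tfrac12\log R+\tfrac12\log\log R+C\phi(\tau^D)+C.
\]
Integrate, and use $\log K\sim(1-\gamma)\log R$. For large $R$ this gives
\[
\int\log\|\tilde G\|\leq(a-\tfrac14)\log K,\qquad\int\log^+\|\tilde G\|\leq(2A+1)\log K .
\]
An automorphism of ${\mathbb C}$ carries the expansion of $F$ to that of its conjugate, preserves valuations, and sends roots of unity to roots of unity. So the same construction handles every conjugate of $G$, with the same $K$.
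\end{proof}

\section{The sequences of polynomial growth}

\begin{theorem}\label{main}
For a $q$-holonomic sequence $(f_n)_{n\geq0}$ in ${\mathbb Z}[q^{\pm1}]$, the following are equivalent.
\begin{itemize}
\item[(a)] The coefficients of $f_n$ are bounded by a polynomial in $n$.
\item[(b)] $\displaystyle\liminf_{R\to\infty}\frac1{\log R}\int_{|q|=1}\log^+\max_{n\leq R}|f_n(q)|<\infty$.
\item[(c)] The sequence is annihilated by a product of binomials $1-q^cm^bl^a$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{easy} shows that (c) implies (a). Since $f_n$ has $O(n^2)$ terms, (a) implies (b).

Assume that (b) holds and (c) fails. Take $f'\in{\mathcal D}f$ as in Lemma \ref{reduce}. After multiplying by a unit, we may assume that $f'=Pf$, where $P$ is an integer combination of monomials with nonnegative powers of $l$. Let ${\mathfrak a}$ be the annihilator of the germ of $f'$; it is nonzero because ${\mathcal D}f'$ has finite length. Then $f'$ is a solution that is not eventually zero. By (b) it has growth $(A,A)$ for some $A$, the approximations being the polynomials $f'_j$ themselves.

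Apply Proposition \ref{limit} repeatedly. Each application lowers the first exponent by $\frac14$, so by Lemma \ref{jensen} the process cannot go on forever. Hence it produces a nonzero solution $G$ that has finite support and satisfies the relations of ${\mathfrak a}$ at all integers.

The second monomial $\lambda$ of the frame of $G$ multiplies $G_k$ by a cyclotomic constant. So $G$ is annihilated by a product of elements $1-q^c\lambda^{\pm D}$, with the sign chosen to make them binomials. But ${\mathcal D}G$ is a nonzero quotient of ${\mathcal D}/{\mathfrak a}={\mathcal D}f'$. Therefore ${\mathcal D}f'$ has a binomial simple quotient, contrary to the choice of $f'$.
\end{proof}

\begin{remark}
Integrality cannot be dropped. If $f$ grows at most exponentially, then for small $\epsilon>0$ the sequence $\epsilon^nf_n$ is $q$-holonomic with bounded coefficients. Holonomicity cannot be dropped either, as is shown by $f_n=q^{n^3}$.
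\end{remark}

\begin{cor}\label{roots}
Suppose that $f$ is $q$-holonomic with values in ${\mathbb Z}[q^{\pm1}]$, and that no product of binomials annihilates it. Let $A>0$.
\begin{itemize}
\item[(i)] For every large $R$, some $f_n$ with $n\leq R$ has a coefficient of modulus greater than $R^A$.
\item[(ii)] For every large $r$, there are $n\leq r^{1/4}$ and a primitive $r$th root of unity $\zeta$ with $|f_n(\zeta)|>r^A$.
\end{itemize}
\end{cor}

\begin{proof}
Since (b) fails, the maximum of $|f_n(q)|$ over $n\leq R$ and $|q|=1$ eventually exceeds every power of $R$. This gives (i).

For (ii) take $R=\lfloor r^{1/4}\rfloor$, so that these polynomials have degree $O(r^{1/2})$. By inclusion and exclusion, the gaps between primitive $r$th roots of unity are $O(r^{-1+\epsilon})$ for every $\epsilon>0$. By Bernstein's inequality, the maximum over these roots is at least half the maximum over the circle.
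\end{proof}

\section{The recursive relations determine the type of growth}

Let $K$ now be a knot with the zero framing, ${\mathfrak g}\neq G_2$ a complex simple Lie algebra, and $\lambda$ a nonzero dominant weight. Let $J_n(K)$ be the quantum invariant of $K$ colored by $n\lambda$, normalized to be $1$ on the unknot. We use three published facts, with $q$ a suitable root of the quantum parameter.
\begin{itemize}
\item The invariant $J_n(K)$ lies in ${\mathbb Z}[q^{\pm1}]$ \cite{Le}.
\item The sequence $J_n(K)$ is $q$-holonomic \cite{GL1}, \cite{GL4}.
\item For $q=e^h$ one has $J_n(K)=\sum_{k\geq0}h^kX_k(nh)$ with $X_k\in{\mathbb Q}[[u]]$, and
\begin{equation}\label{MMR}
X_0(u)=\prod_{\alpha>0}\Delta_K\big(e^{c(\lambda,\alpha)u}\big)^{-1}.
\end{equation}
Here $\Delta_K$ is the symmetrized Alexander polynomial with $\Delta_K(1)=1$, the product is over the positive roots, and $c>0$ is a rational normalizing constant \cite{BG}.
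\end{itemize}
The {\em recurrence ideal} is the annihilator of $J_n(K)$. For ${\mathfrak{sl}}_2$, the colored Kauffman brackets differ from $J_n(K)$ by a sign and a quantum integer, which do not affect polynomial growth. The orthogonality relation of \cite{FGL} turns the elements of the noncommutative A-ideal into recursive relations for these brackets.

\begin{lemma}\label{poles}
Suppose that $X=\sum_{k\geq0}h^kX_k(u)\in{\mathbb C}[[u,h]]$ is annihilated by a product of binomials, where $q=e^h$, $m=e^u$, and $l$ replaces $u$ by $u+h$. Then for some $N$ each $X_k$ converges near $0$ and continues analytically along every path avoiding $\frac{2\pi\sqrt{-1}}N{\mathbb Z}$.
\end{lemma}

\begin{proof}
Let $N$ be a common multiple of the nonzero exponents of $m$ in the binomials. By induction we may assume that the conclusion holds for $Y=(1-q^cm^bl^a)X$.

If $b\neq0$, then $(1-e^{bu})X_k$ is the sum of $Y_k$ and a linear differential expression in $X_0,\dots,X_{k-1}$ with entire coefficients. If $b=0$, then $a\neq0$, and $-(cX_k+aX_k')$ is the sum of $Y_{k+1}$ and such an expression. In both cases the conclusion follows by induction on $k$.
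\end{proof}

\begin{theorem}\label{knots}
The coefficients of $J_n(K)$ are polynomially bounded if and only if the recurrence ideal contains a product of binomials. If it contains none, then $J_n(K)$ satisfies both conclusions of Corollary \ref{roots}. The latter is the case under either of the following hypotheses.
\begin{itemize}
\item[(i)] The Alexander polynomial of $K$ has a root that is not a root of unity.
\item[(ii)] The recursive relation of minimal order, specialized at $q=1$, has an irreducible factor of positive degree in $l$, other than $l$, that divides no $1-m^bl^a$.
\end{itemize}
\end{theorem}

\begin{proof}
The first two assertions are Theorem \ref{main} and Corollary \ref{roots}. Suppose that a product of binomials $B$ annihilates $J_n(K)$.

Each coefficient of the expansion of $BJ_n(K)$ in powers of $h$ is a polynomial in $n$, so $B$ annihilates $\sum_k h^kX_k(u)$. By Lemma \ref{poles}, the poles of (\ref{MMR}) are rational multiples of $2\pi\sqrt{-1}$. Since $(\lambda,\alpha)\neq0$ for some $\alpha$, all roots of $\Delta_K$ are roots of unity. This excludes (i).

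In the skew polynomial ring ${\mathbb Q}(q,m)[l]$, the relation of minimal order divides $B$ on the right. The Gauss valuation at $q=1$ is multiplicative on this ring, because the residue ring ${\mathbb Q}(m)[l]$ is a domain. So the specialization of that relation divides the specialization of $B$, which is a product of terms $1-m^bl^a$. This excludes (ii).
\end{proof}

Hypothesis (i) holds for every knot whose Alexander polynomial is not monic, and for the figure-eight knot. Hypothesis (ii) concerns the polynomial that the AJ conjecture \cite{G1} compares with the A-polynomial. That conjecture fails in general \cite{LLS}, but Theorem \ref{knots} does not depend on it.

Since Theorem \ref{main} applies to differences of invariants, it also gives a rigidity statement.

\begin{cor}
If the coefficients of $J_n(K)-J_n(K')$ are polynomially bounded for ${\mathfrak g}={\mathfrak{sl}}_2$ and $\lambda$ the fundamental weight, then $\Delta_K/\Delta_{K'}$ has zeros and poles only at $0$, $\infty$ and roots of unity.
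\end{cor}

\begin{proof}
The difference is $q$-holonomic, so it is annihilated by a product of binomials. By Lemma \ref{poles}, the function $1/\Delta_K-1/\Delta_{K'}$ has no poles in ${\mathbb C}^*$ other than roots of unity. At any other point of ${\mathbb C}^*$ the two polynomials therefore vanish to the same order.
\end{proof}

Our proof measures growth in the mean over the circle. The mean is barely affected by the short arcs around roots of unity, where the large values of familiar examples such as $(1-q)(1-q^2)\cdots(1-q^n)$ occur. This is why the method stops short of an exponential bound. We know of no sequence of intermediate growth, and we end with the following

\medskip

\begin{em}
{\bf Conjecture.} If a $q$-holonomic sequence in ${\mathbb Z}[q^{\pm1}]$ is not annihilated by a product of binomials, then there is $\epsilon>0$ such that, for infinitely many $n$, its $n$th term has a coefficient of modulus greater than $e^{\epsilon n}$.
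\end{em}

\begin{thebibliography}{99}

\bibitem{AB} C. Aistleitner, B. Borda, {\em Quantum invariants of hyperbolic knots and extreme values of trigonometric products}, Math. Z. 302 (2022).

\bibitem{BG} D. Bar-Natan, S. Garoufalidis, {\em On the Melvin--Morton--Rozansky conjecture}, Invent. Math. 125 (1996).

\bibitem{BNZ} J. Bell, K. Nguyen, U. Zannier, {\em D-finiteness, rationality, and height}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem{BD} S. Bettin, S. Drappeau, {\em Modularity and value distribution of quantum invariants of hyperbolic knots}, Math. Ann. 382 (2022).

\bibitem{B} D. Boyd, {\em Kronecker's theorem and Lehmer's problem for polynomials in several variables}, J. Number Theory 13 (1981).

\bibitem{FGL} C. Frohman, R. Gelca, W. Lofaro, {\em The A-polynomial from the noncommutative viewpoint}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem{G1} S. Garoufalidis, {\em On the characteristic and deformation varieties of a knot}, Geom. Topol. Monogr. 7 (2004).

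\bibitem{G2} S. Garoufalidis, {\em The degree of a $q$-holonomic sequence is a quadratic quasi-polynomial}, Electron. J. Combin. 18 (2011).

\bibitem{GL1} S. Garoufalidis, T. T. Q. L\^e, {\em The colored Jones function is $q$-holonomic}, Geom. Topol. 9 (2005).

\bibitem{GL2} S. Garoufalidis, T. T. Q. L\^e, {\em Asymptotics of the colored Jones function of a knot}, Geom. Topol. 15 (2011).

\bibitem{GL3} S. Garoufalidis, T. T. Q. L\^e, {\em Nahm sums, stability and the colored Jones polynomial}, Res. Math. Sci. 2 (2015).

\bibitem{GL4} S. Garoufalidis, T. T. Q. L\^e, {\em A survey of $q$-holonomic functions}, Enseign. Math. 62 (2016).

\bibitem{GV} S. Garoufalidis, T. Vuong, {\em A stability conjecture for the colored Jones polynomial}, arXiv:1310.7143.

\bibitem{Ge} R. Gelca, {\em On the relation between the A-polynomial and the Jones polynomial}, Proc. Amer. Math. Soc. 130 (2002).

\bibitem{GS} R. Gelca, J. Sain, {\em The computation of the non-commutative generalization of the A-polynomial for the figure-eight knot}, arXiv:math/0301287.

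\bibitem{KS} J. Kari, M. Szabados, {\em An algebraic geometric approach to Nivat's conjecture}, Inform. and Comput. 271 (2020).

\bibitem{Le} T. T. Q. L\^e, {\em Integrality and symmetry of quantum link invariants}, Duke Math. J. 102 (2000).

\bibitem{LLS} J. Li, Y. Li, H.-Y. Sun, {\em Whitehead doubles and the failure of the AJ conjecture}, arXiv:2611.24826.

\bibitem{MP} J. C. McConnell, J. J. Pettit, {\em Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. 38 (1988).

\bibitem{M} H. Murakami, {\em Mahler measure of the colored Jones polynomial and the volume conjecture}, arXiv:math/0206249.

\bibitem{MM} H. Murakami, J. Murakami, {\em The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. 186 (2001).

\end{thebibliography}

\end{document}
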